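\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\rd}{{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Hfib}{\mathcal{H}_{\rm fib}}
\newcommand{\Hdas}{\mathcal{H}_{\rm das}}
\newcommand{\Hato}{H_{\rm at}}
\newcommand{\Eat}{E^{\rm at}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ran}{\operatorname{Ran}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\newcommand{\jx}{\langle x\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title{\bf A Short Proof of Asymptotic Completeness for Rayleigh Scattering at a Moving Atom}
\author{Claude}
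\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A one-electron atom with a nucleus of finite mass is weakly coupled to a massless scalar field with an infrared cutoff. Fr\"ohlich, Griesemer and Schlein proved, under a Fermi Golden Rule condition, that the scattering of photons at this atom is asymptotically complete at energies too low to ionize it or to accelerate it to one third of the speed of light. A short, self-contained proof of their theorem is given. It works for all speeds below that of light.

The proof rests on one estimate: a state killed by all asymptotic annihilation operators has, at large times, an expected photon number of order $g^2$, where $g$ is the coupling constant. Applied to eigenvectors, the same estimate shows that the excited states are unstable. Mourre theory, partitions of unity in Fock space and asymptotic observables are not used. The infrared cutoff is not removed.
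\end{abstract}

\section{Introduction}\label{sec:intro}

The mathematical theory of light scattering at atoms has largely been built with tools from the quantum $N$-body problem. After Spohn's treatment of a nearly harmonic oscillator \cite{S}, Derezi\'nski and G\'erard \cite{DG} used Mourre estimates and propagation estimates in Fock space to prove asymptotic completeness for confined particles and massive bosons. Fr\"ohlich, Griesemer and Schlein developed such methods for photons with an infrared cutoff. They treated atoms with a static nucleus \cite{FGS2}, then a free electron \cite{FGS3}, and finally an atom whose nucleus moves \cite{FGS4}.

Later work went in other directions. Dybalski and M{\o}ller \cite{DM} treated translation invariant massive models at any coupling, below the two-boson threshold. For a fixed atom, Faupin and Sigal \cite{FS} removed the infrared cutoff assuming a uniform photon bound. For the spin-boson model, the expansions of De Roeck and Kupiainen \cite{DK} lead to unconditional results \cite{DGK,FS}. None of these covers the moving atom, for which we know of no proof other than the one in \cite{FGS4}. That proof has three main parts:
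\begin{enumerate}
\item[i)] two positive commutator estimates and a virial theorem, which exclude excited eigenvalues;
\item[ii)] propagation estimates and partitions of unity in Fock space, taken from \cite{FGS3}, which yield an asymptotic observable and an inverse wave operator for an auxiliary massive Hamiltonian;
\item[iii)] a proof that this observable is positive.
\end{enumerate}
Part iii) requires the atom to be slower than one third of the speed of light, a restriction that the authors expected to be unnecessary. Here all three parts are replaced by one estimate on the number of photons, and the restriction disappears.

Let $H_g$ be the Hamiltonian of \cite{FGS4}, recalled in Section \ref{sec:model}. Let $M$ be the mass of the atom and $\Eat_0$ its ground state energy without the field. The speed of light is one. We fix an energy
\begin{equation}\label{eq:Sigma}
\Sigma<\min\big(0,\ \Eat_0+M/2\big).
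\end{equation}
The \emph{wave operator} $\Omega_+$ adds asymptotically free photons to a wave packet of dressed atomic ground states. The \emph{main result}, Theorem \ref{thm:AC}, says that
\begin{equation}\label{eq:AC}
\ran\Omega_+=\ran E_\Sigma(H_g)
\end{equation}
for small $g\neq0$, provided that Fermi's Golden Rule predicts the decay of all excited levels up to $\Sigma$. Here $E_\Sigma$ is the spectral projection for $(-\infty,\Sigma]$. In \cite{FGS4} it is assumed that $\Sigma<\Eat_0+M\beta^2/2$ with $\beta<1/3$, and that $\Sigma$ lies below the ionization threshold of $H_g$. Trial states without photons show that this threshold is at most zero, so those assumptions imply \eqref{eq:Sigma}.

The idea of the proof is the following. Suppose that $\psi$ is an \emph{asymptotic vacuum}, a vector killed by all asymptotic annihilation operators. Put $\psi_t=e^{-itH_g}\psi$ and consider, up to an energy cutoff, the curve
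\[
w_t(k)=e^{it(H_g+|k|)}a(k)\psi_t\qquad\text{in }L^2(\R^3;\HH).
\]
Its squared norm is the expected number of photons in $\psi_t$, and by assumption it tends weakly to zero. Since a photon outruns the atom, $\sprod{\dot w_s}{\dot w_{s'}}$ is of order $g^2(1+|s-s'|)^{-3}$. The past and future increments of the curve are therefore almost orthogonal:
\[
\sprod{w_t-w_0}{w_T-w_t}=O(g^2)\qquad\text{uniformly in }0\le t\le T.
\]
Letting $T\to\infty$ and then $t\to\infty$ gives $\limsup\|w_t\|^2=O(g^2)$. Thus $\psi_t$ stays close to the Fock vacuum. By the RAGE theorem, this is impossible if $\psi$ has continuous spectrum at fixed total momentum. On the other hand, if \eqref{eq:AC} failed, repeated removal of asymptotic photons would produce an asymptotic vacuum of exactly this kind.

Many ingredients are borrowed. Asymptotic fields go back to H{\o}egh-Krohn \cite{HK}, and completeness is formulated as a statement about asymptotic vacua in \cite{DG}. The pull-through formula, the comparison argument for spatial decay and the overlap argument for uniqueness are standard for ground states \cite{F,BFS}. Photon number bounds for eigenvectors were derived from commutators in \cite{Sk} and, for ground states, from asymptotic fields in \cite{H}. Decay of field correlations is the basic hypothesis of \cite{DK}, the operator $H_g+|k|$ has a counterpart that is central in \cite{DM}, and the separation of past from future is in the spirit of Enss \cite{E}. What we believe to be new is the estimate for arbitrary asymptotic vacua (Proposition \ref{prop:number}) and its use in place of i)--iii). No result of \cite{DG,FGS2,FGS3,FGS4} is assumed. In particular, the dressed ground states and $\Omega_+$ are constructed below.

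Section \ref{sec:model} defines the model. Section \ref{sec:spectrum} contains the photon number estimate and determines the eigenvalues at fixed total momentum. In Section \ref{sec:scatt} we construct $\Omega_+$ and prove \eqref{eq:AC}. Appendix \ref{sec:tools} states the textbook facts that we quote and proves two general operator inequalities. Appendix \ref{sec:endpoint} explains why the Golden Rule condition must include a level lying exactly at $\Sigma$.

\section{The Model}\label{sec:model}

The electron and the nucleus have masses $m_e$ and $m_n$. We put $M=m_e+m_n$ and $m=m_em_n/M$, and we use the center of mass $X$ and the relative position $x$, with momenta $P$ and $p$. Let $\F$ be the symmetric Fock space over $L^2(\R^3,\rd k)$, with vacuum $\Omega$, vacuum projection $P_\Omega$, number operator $N$, energy $H_f=\rd\Gamma(|k|)$ and momentum $P_f=\rd\Gamma(k)$. We write $\phi(h)=a(h)+a^*(h)$. On $\HH=L^2(\R^3,\rd X)\otimes L^2(\R^3,\rd x)\otimes\F$ the Hamiltonian is
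\[
H_g=\frac{P^2}{2M}+\Hato+H_f+g\phi(G),\qquad \Hato=\frac{p^2}{2m}+V(x),
\]
where, with $c_e=m_n/M$ and $c_n=-m_e/M$,
\[
G(k)=e^{-ik\cdot X}F_x(k),\qquad F_x(k)=\sum_{\nu=e,n}e^{-ic_\nu k\cdot x}\kappa_\nu(k).
\]
The assumptions are those of \cite{FGS4}.
\begin{quote}
{\bf Hypothesis (H0):} The real function $V\in L^2_{\rm loc}(\R^3)$ tends to zero at infinity and is $p^2$-bounded with relative bound zero. The ground state energy $\Eat_0=\inf\spec\Hato$ is non-degenerate.

{\bf Hypothesis (H1):} $\kappa_e$ and $\kappa_n$ are Schwartz functions that vanish for $|k|\le\sigma$, where $\sigma>0$.
\end{quote}

The total momentum $\Pi=P+P_f$ is conserved. Diagonalizing it identifies $\HH$ with $L^2(\R^3,\rd\Pi;\Hfib)$, where $\Hfib=L^2(\R^3,\rd x)\otimes\F$, and $H_g$ with the direct integral of
\[
H_g(\Pi)=\frac{(\Pi-P_f)^2}{2M}+\Hato+H_f+g\phi(F_x).
\]
By (H0) and \eqref{eq:Hfbound}, these operators are self-adjoint on a common domain, and $p^2$, $(\Pi-P_f)^2$, $H_f$ and $\phi(F_x)$ are bounded relative to $H_g(\Pi)$, uniformly in $\Pi$ and $|g|\le1$. The energy $E_g(\Pi)=\inf\spec H_g(\Pi)$ is continuous in $\Pi$ and at least $\Eat_0-Cg^2$. Since $|\Pi|\le|\Pi-P_f|+H_f$, it tends to infinity with $|\Pi|$, uniformly in $|g|\le1$.

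Photons with $|k|<\sigma$ are called \emph{soft}. Their number $N_s$ commutes with $H_g$ and with $H_g(\Pi)$. We put $N_i=N-N_s$.

From now on (H0), (H1) and \eqref{eq:Sigma} are assumed, and $|g|$ is sufficiently small. We may suppose that $\Sigma\ge\Eat_0$, since otherwise $E_\Sigma(H_g)=0$. We fix $0<\beta<1$ and $d>0$ with
\begin{equation}\label{eq:d}
\Sigma+3d<\min\big(0,\ \Eat_0+M\beta^2/2\big).
\end{equation}
Constants $C$ do not depend on $g$, $\Pi$, time, or the vectors involved.

\section{The Spectrum of $H_g(\Pi)$}\label{sec:spectrum}

\subsection{Dressed Atom States}\label{sec:das}

At low energy the atom is bound, the number of interacting photons is limited, and the atom is slower than light. To express the last fact, we flatten the Hamiltonian at high energy. Choose smooth real functions $\chi$ and $b$ with $0\le\chi\le1$, $0\le b'\le1$ and
\begin{align*}
\chi(s)&=1\quad(s\le\Sigma+d), & \chi(s)&=0\quad(s\ge\Sigma+2d),\\
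b(s)&=s\quad(s\le\Sigma+2d), & b'(s)&=0\quad(s\ge\Sigma+3d).
\end{align*}
Define the bounded operators
\[
Q=E_{\Sigma+2d}(H_g(\Pi)),\qquad \chi_\Pi=\chi(H_g(\Pi)),\qquad B(\Pi)=b(H_g(\Pi)),
\]
and let $\jx=(1+x^2)^{1/2}$.

\begin{lemma}\label{lm:low}
\begin{itemize}
\item[i)] $\|\jx^nQ\|\le C_n$ for every $n$. Moreover, $P_\Omega Q$ maps the unit ball into a compact set that is independent of $g$ and $\Pi$.
\item[ii)] $\|N_i^nQ\|\le C_{n,\sigma}$ for every $n$.
\item[iii)] $\chi_\Pi$ and $B(\Pi)$ are norm-smooth in $\Pi$, and their derivatives of each order are bounded uniformly in $g$ and $\Pi$. For every unit vector $\theta$, $\|\theta\cdot\nabla B(\Pi)\|\le\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $H=H_g(\Pi)$. In i) and ii) we apply Lemma \ref{lm:gap} with $T$ the restriction of $H$ to $\ran Q$.

i) Let $S$ be $H$ with $V$ replaced by $V1_{|x|\ge R}$. By \eqref{eq:d} and \eqref{eq:Hfbound}, $S\ge\Sigma+3d$ for large $R$ and small $g$. For $u\in C_0^\infty(\{|x|>R\})$ and $Y=uQ$ we have
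\[
SY-YH=[H,u]Q=(2m)^{-1}(\Delta u-2ip\cdot\nabla u)Q .
\]
Since $p^2$ is $S$-bounded, Lemma \ref{lm:gap} gives
\[
\|(1+p^2)Y\|\le C(\|SY\|+\|Y\|)\le C\|SY-YH\| .
\]
In terms of $\|u\|_*=\|(1+p^2)uQ\|$, it follows that $\|u\|_*\le C\sum_{1\le|\alpha|\le2}\|\partial^\alpha u\|_*$. Iterating $n$ times and using $\|p^2Q\|\le C$, we obtain
\[
\|uQ\|\le C_n\sum_{n\le|\alpha|\le2n+2}\|\partial^\alpha u\|_\infty .
\]
Take $u=\jx^n(1-\zeta(x/2R))\zeta(x/\ell)$, where $\zeta\in C_0^\infty(\R^3)$ equals one on the unit ball. The right side stays bounded as $\ell\to\infty$, which proves the first claim. The second follows from Rellich's criterion, because $P_\Omega$ commutes with $p^2$ and $\jx$.

ii) Let $J_\ell=1(N_i\ge\ell)$ and $Y=J_\ell Q$. On $\ran J_\ell$ the operator $S=J_\ell HJ_\ell$ is at least $\ell\sigma/2-C$. Also $SY-YH=-ga^*(F_x)1(N_i=\ell-1)Q$ has norm at most $C\sqrt\ell\,\|J_{\ell-1}Q\|$. Lemma \ref{lm:gap} gives $\|J_\ell Q\|\le\frac12\|J_{\ell-1}Q\|$ for all large $\ell$.

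iii) The spectrum of $H$ is uniformly bounded below, and on it $\chi$ and $b-b(\infty)$ agree with fixed $C_0^\infty$ functions. The operator $H$ is a polynomial in $(g,\Pi)$ whose derivatives are uniformly $H$-bounded. Differentiation of \eqref{eq:HS} therefore shows that $\chi_\Pi$ and $B(\Pi)$ are smooth in $(g,\Pi)$, with uniformly bounded derivatives. For $g=0$, $H$ is a function of the commuting operators $\Hato$, $H_f$, $P_f$, so that
\[
\theta\cdot\nabla B(\Pi)=b'(H_0(\Pi))\,\theta\cdot(\Pi-P_f)/M .
\]
Since $(\Pi-P_f)^2/2M\le H_0(\Pi)-\Eat_0$, this has norm at most $(2(\Sigma+3d-\Eat_0)/M)^{1/2}<\beta$. For $g\ne0$ the norm changes by at most $C|g|$.
\end{proof}

We describe the removal of one photon on the space $L^2(\R^3,\rd k;\Hfib)$. Define maps $\ba$ and $F$ into this space, and operators $K=K_g(\Pi)$ and $\hat\chi$ on it, by
\begin{align*}
(\ba\psi)(k)&=a(k)\psi, & (Kv)(k)&=\big(|k|+H_g(\Pi-k)\big)v(k),\\
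(F\psi)(k)&=F_x(k)\psi, & (\hat\chi v)(k)&=\chi_{\Pi-k}v(k).
\end{align*}
Then $\|\ba\psi\|=\|N^{1/2}\psi\|$, $F$ is bounded, and $\hat\chi$ commutes with $K$. The operator $K$ is self-adjoint on a domain independent of $g$ and $\Pi$. By Lemma \ref{lm:low}\,ii), $\ba$ is bounded on each space $\ran Q\cap\ker(N_s-n)$. For $\psi$ in such a space, $\ba\psi\in D(K)$ and the \emph{pull-through formula}
\begin{equation}\label{eq:pull}
K\ba\psi-\ba H_g(\Pi)\psi=-gF\psi
\end{equation}
holds. Indeed, the commutation relations give \eqref{eq:pull} when it is tested against smooth, compactly supported finite-particle vectors, and these form a core for $K$.

\begin{prop}\label{prop:gs}
If $E_g(\Pi)\le\Sigma$, then $E_g(\Pi)$ is an eigenvalue of $H_g(\Pi)$.
\end{prop}

\begin{proof}
Put $H=H_g(\Pi)$ and $E=E_g(\Pi)$. By Lemma \ref{lm:low}\,iii),
\begin{equation}\label{eq:lip}
|k|+H_g(\Pi-k)\ge|k|+B(\Pi-k)\ge B(\Pi)+(1-\beta)|k| .
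\end{equation}
On states with soft photons of momenta $k_1,\dots,k_n$, $H$ acts as the restriction of $\sum|k_j|+H_g(\Pi-\sum k_j)$ to $\ker N_s$. So \eqref{eq:lip} gives $E\ge b(E')$, where $E'$ is the bottom of the spectrum of $H$ on $\ker N_s$. As $E\le\Sigma$, this forces $E'=E$. Hence there are unit vectors $\psi_n\in\ran Q\cap\ker N_s$ with $(H-E)\psi_n\to0$. By \eqref{eq:pull},
\[
(K-E)\ba\psi_n=-gF\psi_n+\ba(H-E)\psi_n .
\]
The last term tends to zero and is supported in $|k|\ge\sigma$. Since $K-E\ge(1-\beta)|k|$ by \eqref{eq:lip},
\[
\limsup_{n\to\infty}\|N^{1/2}\psi_n\|\le\frac{|g|}{1-\beta}\sup_x\big\||k|^{-1}F_x\big\|\le\frac12 .
\]
Thus $P_\Omega\psi_n$ stays away from zero, and by Lemma \ref{lm:low}\,i) it lies in a compact set. A weak limit point of $(\psi_n)$ is therefore nonzero, and it solves $H\psi=E\psi$.
\end{proof}

\subsection{The Number of Photons}\label{sec:number}

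The next lemma says that an emitted photon leaves the atom behind.

\begin{lemma}\label{lm:corr}
We have $\|QF^*\hat\chi e^{itK}\hat\chi FQ\|\le C(1+|t|)^{-3}$. Moreover, $e^{itK}\hat\chi\to0$ weakly as $|t|\to\infty$.
\end{lemma}

\begin{proof}
On the range of $\chi_{\Pi-k}$ we may replace $H_g(\Pi-k)$ by $B(\Pi-k)$. In polar coordinates $k=r\theta$, the first operator then equals
\[
\sum_{\nu,\nu'}\int_{S^2}\rd\theta\int_\R\rd r\,\rho_{\nu\nu'}(r)\,W_\nu(r)^*e^{itL(r)}W_{\nu'}(r),
\]
where
\begin{gather*}
L(r)=r+B(\Pi-r\theta),\qquad W_\nu(r)=\chi_{\Pi-r\theta}\,e^{-ic_\nu r\theta\cdot x}Q,\\
\rho_{\nu\nu'}(r)=1_{r>0}\,r^2\,\overline{\kappa_\nu(r\theta)}\,\kappa_{\nu'}(r\theta).
\end{gather*}
By (H1), $\rho_{\nu\nu'}$ is a Schwartz function, uniformly in $\theta$. By Lemma \ref{lm:low}, $L'\ge1-\beta$, and $L'$ and $W_\nu$ are uniformly bounded together with their derivatives. Lemma \ref{lm:phase} gives the first claim. In the same way, it shows that the matrix elements of $e^{itK}\hat\chi$ between vectors $h\otimes\xi$ with $h\in C_0^\infty(\R^3\setminus\{0\})$ tend to zero. These vectors span a dense subspace.
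\end{proof}

The same objects exist on the full space $\HH$. Decompose $L^2(\R^3,\rd k;\HH)$ according to the sum of $k$ and the total momentum in $\HH$. Then the direct integrals over $\Pi$ of $\ba$, $F$, $K$ and $\hat\chi$ are $a(k)$, $G(k)$, $|k|+H_g$ and $\chi(H_g)$, respectively. We keep the same letters for them. Formula \eqref{eq:pull} and our norm bounds carry over, since the bounds are uniform in $\Pi$.

\begin{prop}[Photon number estimate]\label{prop:number}
Let $H$ be $H_g(\Pi)$ or $H_g$. Let $\psi\in\ran E_\Sigma(H)\cap\ker(N_s-n)$ for some $n$, and put
\begin{equation}\label{eq:w}
\psi_t=e^{-itH}\psi,\qquad w_t=e^{itK}\hat\chi\ba\psi_t .
\end{equation}
If $w_t\to0$ weakly as $t\to\infty$, then
\[
\limsup_{t\to\infty}\|N^{1/2}\psi_t\|\le C|g|\,\|\psi\| ,
\]
with $C$ independent of $n$.
\end{prop}

\begin{proof}
Let $\|\psi\|=1$. By \eqref{eq:pull}, $\dot w_t=-ig\,e^{itK}\hat\chi FQ\psi_t$. For $0\le t\le T$, Lemma \ref{lm:corr} gives
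\[
|\sprod{w_t-w_0}{w_T-w_t}|\le Cg^2\int_0^t\rd s\int_t^T\frac{\rd s'}{(1+s'-s)^3}\le Cg^2 .
\]
Letting $T\to\infty$, we find that $\|w_t\|^2\le Cg^2+|\sprod{w_0}{w_t}|$. The last term tends to zero, so
\[
\limsup_{t\to\infty}\|\hat\chi\ba\psi_t\|\le C|g| .
\]
It remains to bound $Y=(1-\hat\chi)\ba$ on $\ran E_\Sigma(H)\cap\ker(N_s-n)$. The range of $Y$ lies in the spectral subspace where $K\ge\Sigma+d$, and $KY-YH=-g(1-\hat\chi)F$. By Lemma \ref{lm:gap}, $\|Y\|\le|g|\,\|F\|/d$.
\end{proof}

\begin{corollary}\label{cor:ev}
If $H_g(\Pi)\psi=\mu\psi$ with $\mu\le\Sigma$, then $N_s\psi=0$, the curve $w_t$ tends weakly to zero, and $\|N^{1/2}\psi\|\le C|g|\,\|\psi\|$.
\end{corollary}

\begin{proof}
Since $N_s$ is conserved, we may assume that $N_s\psi=n\psi$ and $\psi\ne0$. By Lemma \ref{lm:corr}, $w_t=e^{it(K-\mu)}\hat\chi\ba\psi$ tends weakly to zero. Proposition \ref{prop:number} gives the bound, and for $C|g|<1$ the bound forces $n=0$.
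\end{proof}

\subsection{The Fermi Golden Rule}\label{sec:fgr}

Let $\Eat_0<\Eat_1<\dots$ be the negative eigenvalues of $\Hato$. Their eigenprojections $P_j$ have finite rank, and they can accumulate only at zero. Let $\ph_0$ be the normalized ground state. Put $E_j(\Pi)=\Eat_j+\Pi^2/2M$. If $j\ge1$ and $E_j(\Pi)\le\Sigma$, define
\[
\Gamma_j(\Pi)=\sum_{i<j}\int\rd k\;P_j\overline{F_x(k)}P_iF_x(k)P_j\;\delta\big(E_i(\Pi-k)+|k|-E_j(\Pi)\big).
\]
Here $|\Pi|\le M\beta$, so the argument of the delta function has radial derivative at least $1-\beta$. Hence $\Gamma_j(\Pi)$ is well defined and continuous in $\Pi$, and a term with $i=j$ would vanish.
\begin{quote}
{\bf Hypothesis (H2):} $\Gamma_j(\Pi)$ is positive definite on $\ran P_j$ whenever $j\ge1$ and $E_j(\Pi)\le\Sigma$.
\end{quote}

\emph{Remark.} In \cite{FGS4} this hypothesis is written as a uniform positive lower bound for $E_j(\Pi)<\Sigma$. By continuity and compactness the two forms are equivalent, unless $\Sigma$ is itself an excited eigenvalue of $\Hato$. In that case the hypothesis must be read as above, because completeness can otherwise fail; see Appendix \ref{sec:endpoint}.

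\begin{prop}\label{prop:spec}
Assume (H2), and let $g\ne0$ be small. For every $\Pi$ with $E_g(\Pi)\le\Sigma$, the only eigenvalue of $H_g(\Pi)$ in $(-\infty,\Sigma]$ is $E_g(\Pi)$, and it is simple.
\end{prop}

\begin{proof}
We claim that every normalized eigenvector $\psi$ with eigenvalue at most $\Sigma$ satisfies $|\sprod{\ph_0\otimes\Omega}{\psi}|^2>1/2$. Two orthogonal vectors cannot both have this property, so the result then follows from Proposition \ref{prop:gs}.

Suppose that the claim fails along a sequence $0\ne g_n\to0$, with momenta $\Pi_n$, eigenvalues $\mu_n$ and eigenvectors $\psi_n$. By Corollary \ref{cor:ev}, $v_n=g_n^{-1}\ba\psi_n$ is bounded and $(1-P_\Omega)\psi_n\to0$. Using Lemma \ref{lm:low}\,i), we pass to a subsequence with
\[
\Pi_n\to\Pi,\qquad\mu_n\to\mu\le\Sigma,\qquad\psi_n\to\psi=\ph\otimes\Omega,\qquad v_n\rightharpoonup v .
\]
Test the eigenvalue equation and \eqref{eq:pull} against fixed vectors in the respective domains. In the limit,
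\[
H_0(\Pi)\psi=\mu\psi,\qquad(K_0(\Pi)-\mu)v=-F\psi .
\]
The first equation says that $\ph\in\ran P_j$ and $\mu=E_j(\Pi)$ for some $j$. The second gives, for every $\eps>0$,
\[
\Big\langle F\psi,\frac{\eps}{(K_0(\Pi)-\mu)^2+\eps^2}F\psi\Big\rangle\le\eps\|v\|^2 .
\]
If $j\ge1$, the left side is at least
\[
\sum_{i<j}\int\rd k\,\frac{\eps\,\|P_iF_x(k)\ph\|^2}{(E_i(\Pi-k)+|k|-E_j(\Pi))^2+\eps^2},
\]
which tends to $\pi\sprod{\ph}{\Gamma_j(\Pi)\ph}>0$ as $\eps\to0$. So $j=0$. But then $|\sprod{\ph_0\otimes\Omega}{\psi_n}|\to1$, a contradiction.
\end{proof}

Let $\psi_\Pi$ be the normalized ground state of $H_g(\Pi)$. The space of \emph{dressed atom wave packets} is
\[
\Hdas=\int^\oplus_{E_g(\Pi)\le\Sigma}\C\psi_\Pi\,\rd\Pi\ \subset\ \ran E_\Sigma(H_g)\cap\ker N_s .
\]
The fibers form a measurable family, since they are the kernels of $H_g(\Pi)-E_g(\Pi)$.

\section{Scattering Theory}\label{sec:scatt}

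In this section (H2) holds and $g\ne0$ is small. We write $H=H_g$, $\HH_\lambda=\ran E_\lambda(H)$, $\psi_t=e^{-itH}\psi$ and $h_t=e^{-it|k|}h$. One-photon wave functions belong to $L^2_\omega=L^2(\R^3,(1+|k|^{-1})\rd k)$, with norm $\|\cdot\|_\omega$.

\subsection{The Wave Operator}\label{sec:waveop}

\begin{theorem}[Asymptotic fields]\label{thm:fields}
For $h\in L^2_\omega$ and $\psi\in\HH_\Sigma$, the limits
\[
a_+^\sharp(h)\psi=\lim_{t\to\infty}e^{itH}a^\sharp(h_t)\psi_t,\qquad a^\sharp=a\text{ or }a^*,
\]
exist and have norm at most $C\|h\|_\omega\|\psi\|$. They have the following properties.
\begin{itemize}
\item[i)] If $h$ is supported in $r_1\le|k|\le r_2$ and $\lambda\le\Sigma$, then
\[
a_+^*(h)\HH_\lambda\subset\HH_{\lambda+r_2},\qquad a_+(h)\HH_\lambda\subset\HH_{\lambda-r_1}.
\]
\item[ii)] If $h$ is supported in $|k|\le\sigma$, then $a_+^*(h)$ raises $N_s$ by one and $a_+(h)$ lowers it by one. If $h$ is supported in $|k|\ge\sigma$, both preserve $N_s$.
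\item[iii)] Let $\psi\in\HH_\Sigma\cap\ker(N_s-n)$. The curve $w_t$ of \eqref{eq:w} tends weakly to zero if and only if $a_+(h)\psi=0$ for all $h$. This is the case for $\psi\in\Hdas$.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{eq:Hfbound}, $\|a^\sharp(h_t)E_{\Sigma+2d}(H)\|\le C\|h\|_\omega$. It therefore suffices to prove convergence for $h\in C_0^\infty(\R^3\setminus\{0\})$ and $\psi(\Pi)=\chi_\Pi\xi(\Pi)$ with $\xi\in C_0^\infty(\R^3;\Hfib)$. The derivative of $e^{itH}a(h_t)\psi_t$ is $-ige^{itH}\Phi_t$, where $\Phi_t=\int\rd k\,\overline{h_t(k)}G(k)\psi_t$. Explicitly,
\[
\Phi_t(\Pi)=\int\rd k\,\overline{h(k)}\,F_x(k)\,e^{it(|k|-B(\Pi+k))}\psi(\Pi+k).
\]
This vanishes for $\Pi$ outside a fixed compact set. Apply Lemma \ref{lm:phase} in polar coordinates, with
\[
L(r)=r-B(\Pi+r\theta),\qquad U(r)=\jx^{-4}e^{-ic_\nu r\theta\cdot x},\qquad W(r)=\psi(\Pi+r\theta).
\]
It gives $\|\jx^{-4}\Phi_t\|=O(t^{-3})$. Since $G(k)$ commutes with $x$, Lemma \ref{lm:low}\,i) gives $\|\jx^4\Phi_t\|=O(1)$. By the Schwarz inequality $\|\Phi_t\|=O(t^{-3/2})$, which is integrable. For $a^*$ the argument is the same, with the phase $e^{-it(|k|+B(\Pi-k))}$.

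i) The definition implies that
\begin{equation}\label{eq:cov}
e^{-isH}a_+^\sharp(h)\psi=a_+^\sharp(h_s)e^{-isH}\psi .
\end{equation}
For $\psi\in\HH_\lambda$ the right side extends to an entire function of $s$. Its values at $s=i\tau$, $\tau>0$, show that $\|e^{\tau H}a_+^*(h)\psi\|=O(e^{\tau(\lambda+r_2)})$ and $\|e^{\tau H}a_+(h)\psi\|=O(e^{\tau(\lambda-r_1)})$. The spectral theorem gives the claim.

ii) This holds before the limit is taken, because $N_s$ commutes with $H$.

iii) The curve $w_t$ is bounded, and for $\xi\in\HH$,
\[
\sprod{h\otimes\xi}{w_t}=\sprod{\xi}{\chi(H)e^{itH}a(h_t)\psi_t}\longrightarrow\sprod{\xi}{a_+(h)\psi}.
\]
Here we used that $a_+(h)\psi\in\HH_\Sigma$, by i) and density. This proves the equivalence. For $\psi\in\Hdas$, Corollary \ref{cor:ev} gives weak convergence in each fiber, and dominated convergence gives it in the direct integral.
\end{proof}

Let $\tilde H=H\otimes1+1\otimes H_f$ on $\Hdas\otimes\F$, and let $\lambda\le\Sigma$. We call
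\[
\ph=\gamma\otimes a^*(h_1)\cdots a^*(h_n)\Omega,\qquad n\ge0,
\]
\emph{$\lambda$-admissible} if $\gamma\in\Hdas\cap\HH_{\lambda_0}$ and $h_j$ is supported in $|k|\le r_j$, with $\lambda_0+\sum r_j\le\lambda$. These vectors span a dense subspace of $\ran E_\lambda(\tilde H)$. Indeed, the region where the sum of the energies is less than $\lambda$ is a countable union of boxes, and $\tilde H$ has no eigenvalues in the sectors with $n\ge1$.

\begin{theorem}[Wave operator]\label{thm:wave}
For every $\Sigma$-admissible $\ph$,
\begin{equation}\label{eq:wave}
\Omega_+\ph:=\lim_{t\to\infty}e^{itH}a^*(h_{1,t})\cdots a^*(h_{n,t})\gamma_t=a_+^*(h_1)\cdots a_+^*(h_n)\gamma .
\end{equation}
This map extends to an isometry $\Omega_+:\ran E_\Sigma(\tilde H)\to\HH_\Sigma$ with $e^{-itH}\Omega_+=\Omega_+e^{-it\tilde H}$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:fields}, the right side of \eqref{eq:wave} is defined, lies in $\HH_\Sigma$ and has at most $n$ soft photons. We prove \eqref{eq:wave} by induction on $n$. Put $\xi=a_+^*(h_2)\cdots a_+^*(h_n)\gamma$ and
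\[
\eta(t)=a^*(h_{2,t})\cdots a^*(h_{n,t})\gamma_t-\xi_t .
\]
Then $\eta(t)\to0$ by the induction hypothesis, and $N\eta(t)$ is bounded by Lemma \ref{lm:low}\,ii). Hence $N^{1/2}\eta(t)\to0$, so $a^*(h_{1,t})\eta(t)\to0$. This gives \eqref{eq:wave}.

Now compute the scalar product of two vectors $a^*(h_{1,t})\cdots a^*(h_{n,t})\gamma_t$ by normal ordering. The fully contracted terms give the scalar product in $\Hdas\otimes\F$. Every other term pairs a vector of the form $a(h_t)\gamma_t$, which tends to zero by Theorem \ref{thm:fields}\,iii), with a vector that is bounded by Lemma \ref{lm:low}\,ii). So $\Omega_+$ extends to an isometry. The intertwining relation follows from \eqref{eq:cov}.
\end{proof}

The wave operator of \cite{FGS4} is $\Omega_+$ preceded by the projection of $\HH\otimes\F$ onto $\Hdas\otimes\F$, and has the same range. We can now state the main result.

\begin{theorem}[Asymptotic completeness]\label{thm:AC}
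Let $\Sigma<\min(0,\Eat_0+M/2)$, and assume Hypotheses (H0)--(H2). There is $g_0>0$ such that, for $0<|g|\le g_0$,
\[
\ran\Omega_+=\ran E_\Sigma(H_g).
\]
\end{theorem}

\subsection{Asymptotic Completeness}\label{sec:AC}

\begin{proof}[Proof of Theorem \ref{thm:AC}]
Let $\RR$ be the orthogonal complement in $\HH_\Sigma$ of the closed subspace $\ran\Omega_+$. By Theorems \ref{thm:fields} and \ref{thm:wave}, it reduces $H$ and $N_s$. Suppose that $\RR\ne\{0\}$.

\medskip
\noindent{\it Step 1. Vectors in $\RR$ leave the Fock vacuum.} Every $\psi\in\RR$ is orthogonal to $\Hdas$. By Proposition \ref{prop:spec}, $\psi(\Pi)$ then lies in the continuous subspace of $H_g(\Pi)$ for almost every $\Pi$. Since $P_\Omega Q$ is compact in each fiber, the RAGE theorem and dominated convergence give
\begin{equation}\label{eq:rage}
\lim_{T\to\infty}\frac1T\int_0^T\|P_\Omega\psi_t\|^2\,\rd t=0,\qquad\psi\in\RR .
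\end{equation}
It also follows that $H$ has no eigenvectors in $\RR$. Hence $\RR_\eps=\RR\cap\HH_{\Sigma-\eps}$ is nonzero for some $\eps>0$.

\medskip
\noindent{\it Step 2. $\RR$ contains a nonzero asymptotic vacuum.} Call $h\in L^2_\omega$ \emph{narrow} if it is supported in a shell $r\le|k|\le r+\eps$, $r\ge0$, and on one side of the sphere $|k|=\sigma$. We claim that $a_+(h)\RR_\eps\subset\RR_\eps$ for such $h$.

If $\psi\in\RR_\eps$, then $a_+(h)\psi\in\HH_\lambda$ with $\lambda=\Sigma-\eps-r$. By the intertwining relation, it suffices to show that this vector is orthogonal to $\Omega_+\ph$ for $\lambda$-admissible $\ph$. But then $(1\otimes a^*(h))\ph$ is $\Sigma$-admissible, and
\[
\sprod{\Omega_+\ph}{a_+(h)\psi}=\sprod{a_+^*(h)\Omega_+\ph}{\psi}=\sprod{\Omega_+(1\otimes a^*(h))\ph}{\psi}=0 .
\]

Start from an eigenvector of $N_s$ in $\RR_\eps$, and keep applying operators $a_+(h)$ with narrow $h$ as long as a nonzero result is possible. Each of them lowers either $N_s$ by one or the maximal energy by at least $\sigma$, and raises neither. So the process stops, at a nonzero $\psi\in\RR_\eps$ that is an eigenvector of $N_s$ and is killed by all of them. The narrow functions span a dense subspace of $L^2_\omega$, so $a_+(h)\psi=0$ for all $h$.

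\medskip
\noindent{\it Step 3. Conclusion.} Normalize this $\psi$. By Theorem \ref{thm:fields}\,iii), Proposition \ref{prop:number} applies to it. Since $1-P_\Omega\le N$,
\[
\liminf_{t\to\infty}\|P_\Omega\psi_t\|^2\ge1-C^2g^2>0 .
\]
This contradicts \eqref{eq:rage}.
\end{proof}

\emph{Remarks.}
\begin{itemize}
\item[1)] The same proof applies as $t\to-\infty$. Hence the scattering matrix $\Omega_+^*\Omega_-$ is unitary on $\ran E_\Sigma(\tilde H)$.
\item[2)] As in \cite{FGS4}, $g_0$ is independent of the infrared cutoff in the following sense. Let $\kappa_\nu(k)=\tilde\kappa_\nu(k)\zeta(|k|/\sigma)$, where $\tilde\kappa_\nu$ is a Schwartz function and $\zeta$ is smooth and increasing, with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. If (H2) holds for $\sigma_0$, then one $g_0$ serves for all $0<\sigma\le\sigma_0$.

To see this, note that the constants of Lemma \ref{lm:low}\,ii) never restrict $g$. The other constants in Sections \ref{sec:das} and \ref{sec:number} involve the form factors only through $\|(1+|k|^{-1})\kappa_\nu\|$ and $\sup_\theta\|\rho_{\nu\nu'}\|_{3,1}$. Both are bounded uniformly in $\sigma$, because the $j$-th derivative of $r^2\zeta(r/\sigma)^2$ is $O(r^{2-j})$ for $j\le2$, while the third is $O(1/\sigma)$ and supported in $[\sigma,2\sigma]$. In the proof of Proposition \ref{prop:spec}, let the cutoff vary too, with $\sigma_n\to\sigma_*\in[0,\sigma_0]$. The form factors converge in $L^2_\omega$, so the limit equations hold for $\sigma_*$. The contradiction is the same, because $\Gamma_j(\Pi)$ can only increase when $\sigma$ decreases.
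\end{itemize}

\appendix

\section{Operator Estimates}\label{sec:tools}

We use the following standard facts.
\begin{itemize}
\item For $h\in L^2_\omega$ (see, e.g., \cite{BFS}),
\begin{equation}\label{eq:Hfbound}
\|a^\sharp(h)(H_f+1)^{-1/2}\|\le\|h\|_\omega,\qquad H_f+\phi(h)\ge-\|h\|_\omega^2 .
\end{equation}
\item \emph{Helffer--Sj\"ostrand formula} \cite[Chapter 8]{DS}. Every $u\in C_0^\infty(\R)$ has an extension $\tilde u\in C_0^\infty(\C)$ with $\bar\partial\tilde u(z)=O(|{\rm Im}\,z|^n)$ for all $n$. For self-adjoint $A$,
\begin{equation}\label{eq:HS}
u(A)=\frac1\pi\int_\C\bar\partial\tilde u(z)\,(A-z)^{-1}\,\rd^2z .
\end{equation}
\item \emph{Rellich's criterion} \cite[Vol.~IV]{RS}. The set of $\ph$ with $\|p^2\ph\|+\|\jx\ph\|\le C$ is compact in $L^2(\R^3)$.
\item \emph{RAGE theorem} \cite[Vol.~III]{RS}. If $Z$ is compact and $\psi$ lies in the continuous subspace of a self-adjoint operator $A$, then $T^{-1}\int_0^T\|Ze^{-itA}\psi\|^2\rd t\to0$ as $T\to\infty$.
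\end{itemize}

The first lemma is the classical bound for Sylvester's equation; see \cite{BR}.

\begin{lemma}\label{lm:gap}
Let $S\ge\lambda+d$ and $T\le\lambda$ be self-adjoint operators on two Hilbert spaces, with $T$ bounded and $d>0$. If $Y$ is bounded and has range in $D(S)$, then $\|Y\|\le d^{-1}\|SY-YT\|$.
\end{lemma}

\begin{proof}
Adding a constant, we may assume that $0\le T\le\lambda$. Then $(\lambda+d)\|Y\|\le\|SY\|\le\|SY-YT\|+\lambda\|Y\|$.
\end{proof}

The second is a non-stationary phase estimate for an operator-valued phase. We shift the contour, using Taylor polynomials in place of analytic continuation. The device is adapted from the differential inequalities of Mourre \cite{M} and of Jensen, Mourre and Perry \cite{JMP}.

\begin{lemma}\label{lm:phase}
Let $L,U,W$ be functions on $\R$ whose values are bounded operators ($W$ may also be vector-valued). Suppose that $L=L^*$ and $L'\ge c>0$, and that $L',U,W$ are of class $C^3$ in norm and bounded by $A$ together with their first three derivatives. Then, for every Schwartz function $\rho$,
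\[
\Big\|\int_\R\rho(r)\,U(r)e^{itL(r)}W(r)\,\rd r\Big\|\le\frac{C\|\rho\|_{3,1}}{(1+|t|)^3},\qquad\|\rho\|_{3,1}=\sum_{j=0}^3\|\rho^{(j)}\|_{L^1},
\]
where $C$ depends only on $A$ and $c$.
\end{lemma}

\begin{proof}
The case $|t|\le1$ is trivial. Let $t\ge1$; for $t\le-1$, reverse the sign of $y$ below. For $u=\rho,U,W$ put
\[
\tilde u(r,y)=\sum_{j=0}^2\frac{(iy)^j}{j!}u^{(j)}(r),\qquad\tilde L(r,y)=\sum_{j=0}^3\frac{(iy)^j}{j!}L^{(j)}(r).
\]
With $D=\partial_y-i\partial_r$ the sums telescope: $D\tilde u=iy^2u'''/2$ and $D\tilde L=-y^3L^{(4)}/6$. There is $y_0>0$, depending on $A$ and $c$, such that
\[
{\rm Im}\,\tilde L=yL'-y^3L'''/6\ge cy/2,\qquad0\le y\le y_0 .
\]
For these $y$ and $s\ge0$ we get $\|e^{is\tilde L}\|\le e^{-csy/2}$. Duhamel's formula then gives
\[
\|De^{it\tilde L}\|=\Big\|\int_0^te^{is\tilde L}(D\tilde L)e^{i(t-s)\tilde L}\,\rd s\Big\|\le Cty^3e^{-cty/2}.
\]
Let $J(y)=\int\tilde\rho\,\tilde Ue^{it\tilde L}\tilde W\,\rd r$. The integral of an $r$-derivative vanishes, so $J'(y)=\int D(\tilde\rho\,\tilde Ue^{it\tilde L}\tilde W)\,\rd r$. By the product rule,
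\begin{align*}
\|J(0)\|&\le\|J(y_0)\|+\int_0^{y_0}\|J'(y)\|\,\rd y\\
&\le C\|\rho\|_{3,1}\Big(e^{-cty_0/2}+\int_0^\infty(y^2+ty^3)e^{-cty/2}\,\rd y\Big)\le C\|\rho\|_{3,1}\,t^{-3}.\qedhere
\end{align*}
\end{proof}

\section{The Endpoint in Hypothesis (H2)}\label{sec:endpoint}

Let $V=-1/|x|$ and $\Sigma=\Eat_1$, with $M/m$ so large that $\Sigma<\Eat_0+M/18$. Take $\kappa_n=0$, $\kappa_e\ne0$ and $\sigma>|\Eat_0|$. No excited level satisfies $E_j(\Pi)<\Sigma$, so a condition on such levels alone is empty. We show that completeness fails.

On $\ker N_s$, $\Eat_1$ is an isolated eigenvalue of $H_0(0)$ of finite multiplicity. Its shift vanishes to first order in $g$. To second order it is given by the matrix $-g^2F^*(K_0(0)-\Eat_1)^{-1}F$ on $\ran P_1\otimes\Omega$. This matrix is negative definite, since $K_0(0)>0$ on $|k|\ge\sigma$. So for small $g\ne0$ and $\Pi$ near zero, $H_g(\Pi)$ has excited eigenvectors in $\ker N_s$ with energy below $\Sigma$. Their wave packets lie in $\HH_\Sigma\cap\ker N_s$ and are orthogonal to $\Hdas$. For this $\sigma$, all photons added in an admissible vector are soft. The wave packets are therefore orthogonal to every scattering state \eqref{eq:wave}.

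\end{document}
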